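# The uniqueness threshold for a Lane–Emden system of free boundary type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the mass-constrained Lane–Emden system of Bartolucci, Hu, Jevnikar, Wei and Yang. We find the optimal range of exponents for existence, and show that a free boundary appears for large $\lambda$ without any convexity assumption. Below the critical hyperbola we prove that the uniqueness threshold $\lambda^*$ is comparable to a single Sobolev constant, from above and from below, uniformly in the domain. On balls, for exponents $p_i\ge1$ in the range of those authors, uniqueness and monotonicity hold for every $\lambda$.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be a bounded $C^3$ domain with $|\Omega|=1$, and let $0<p_1\le p_2$. For $\lambda\ge0$ we look for $\alpha_i\in\mathbb R$ and $\psi_i\in C^2(\overline\Omega)$, $i=1,2$, such that
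$$
\begin{cases}-\Delta\psi_1=\rho_2,\quad-\Delta\psi_2=\rho_1\ \text{ in }\Omega,\qquad\psi_1=\psi_2=0\ \text{ on }\partial\Omega,\\ \rho_i=(\alpha_i+\lambda\psi_i)_+^{p_i},\qquad\int_\Omega\rho_i=1.\end{cases}\tag*{$(\mathbf P)_\lambda$}
$$
We put $v_i=\alpha_i+\lambda\psi_i$. If $\alpha_i<0$, the set $\{v_i>0\}$ has a free boundary in $\Omega$. This system was introduced in [1] as a two-component version of the plasma problem [5].

**Definition.** A solution is *positive* (*non negative*) if both $\alpha_i>0$ (both $\alpha_i\ge0$).

Let $G$ be the Dirichlet Green operator. Put $p_N=\frac N{N-2}$, with $p_N=\infty$ if $N=2$, and
$$
r_i=1+\frac1{p_i},\qquad\bar p=\frac{p_2(p_1+1)}{p_2+1}\in[p_1,p_2],\qquad\kappa=\frac1{r_1}+\frac1{r_2}-1,\qquad\delta=1-\frac1{\bar p}=r_2\kappa .
$$
Both $\kappa$ and $\delta$ have the sign of $p_1p_2-1$. We shall meet three conditions, each implying the next:
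$$
\frac1{p_1+1}+\frac1{p_2+1}>\frac{N-2}{N-1},\quad\text{that is, }\kappa<\frac1{N-1};\tag{1.1}
$$
$$
\bar p<p_N,\quad\text{that is, }\delta<\frac2N;\tag{1.2}
$$
$$
\frac1{p_1+1}+\frac1{p_2+1}>\frac{N-2}N,\quad\text{that is, }\kappa<\frac2N.\tag{1.3}
$$

For probability densities $\rho_i\in L^{r_i}(\Omega)$ define
$$
X_i=\int\rho_i^{r_i}\ge1,\qquad S=\frac{X_1}{r_1}+\frac{X_2}{r_2},\qquad E=\int\rho_1G[\rho_2],\qquad J_\lambda=S-\lambda E .
$$
For a solution we write $F=J_\lambda(\rho_1,\rho_2)$ and $\gamma=\alpha_1/r_1+\alpha_2/r_2$. Then
$$
\alpha_i\le1,\qquad X_i=\alpha_i+\lambda E,\qquad\gamma=S-(1+\kappa)\lambda E=F-\kappa\lambda E.\tag{1.4}
$$

Let $V_i=v_i^{p_i-1}\mathbf 1_{\{v_i>0\}}$. The first eigenvalue $\sigma_1$ of [1] is given by
$$
\frac1{\lambda+\sigma_1}=\max\Big\{2\int f_1G[f_2]\ :\ f_i\in V_i^{1/2}L^2,\ \int f_i=0,\ \sum_i\int\frac{f_i^2}{p_iV_i}=1\Big\}.\tag{1.5}
$$
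This makes sense for positive solutions, and for all solutions if $p_1\ge1$. As in [1], set
$$
\lambda^*=\sup\{\lambda\ge0:\text{ for all }\mu\in[0,\lambda),\text{ every solution of }(\mathbf P)_\mu\text{ is positive and has }\sigma_1>0\}.
$$
We define $\lambda^*_+\ge\lambda^*$ in the same way, considering only non negative solutions. The lower limits of $\sigma_1,\alpha_i$ as $\lambda\uparrow\lambda^*$ are denoted by $\sigma_{1,*},\alpha_{i,*}$. Finally, for $t>0$,
$$
\Lambda(\Omega,t)=\inf_{w\in C_c^\infty(\Omega)\setminus\{0\}}\|\nabla w\|_2^2\big/\|w\|_t^2 .
$$

The results of [1] all assume (1.1). They give existence, a free boundary for large $\lambda$ if $N=2$ or $\Omega$ is convex, and uniqueness and monotonicity on $[0,\lambda^*)$. They also give $\lambda^*\ge\Lambda(\Omega,2p_2)/p_2$, provided that $\sigma_{1,*}=0$ or $\alpha_{1,*}=\alpha_{2,*}=0$. This bound is empty when $p_2>p_N$.

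Remark 1.1 of [1] asks for uniform estimates in the region (1.2), whose boundary also occurs in chemotaxis [8]. The authors of [1] also expect convexity to be unnecessary. Our first theorem settles both points. We write $r_0=\min\{p_1,\frac12\}$.

**Theorem 1.1.**

(a) *(Existence) Assume (1.2). For every $\lambda\ge0$ the functional $J_\lambda$ has a minimizer, and it solves $(\mathbf P)_\lambda$. For $\lambda$ in a bounded set, all solutions are bounded in $\mathbb R^2\times C^{2,r_0}(\overline\Omega)^2$. If (1.2) fails and $\Omega$ is a ball, there is no solution for large $\lambda$.*

(b) *(Existence of the free boundary) Assume (1.3). The set of all non negative solutions $(\lambda,\alpha,\psi)$ is bounded in $\mathbb R^3\times C^{2,r_0}(\overline\Omega)^2$. In particular, for large $\lambda$ every solution has $\min\{\alpha_1,\alpha_2\}<0$.*

The main result is the following. Here $K\in(0,\infty]$ is the norm of $G:L^{(2p_2)'}\to L^{2p_1}$.

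**Theorem 1.2.** *Assume (1.3).*

1. *(Uniqueness) We have $0<\lambda^*_+<\infty$. For each $\lambda\in[0,\lambda_+^*)$ there is exactly one non negative solution, and these solutions form a real analytic curve. For $\lambda<\lambda^*$ there is no other solution.*

2. *(Monotonicity) Along this curve $\frac{dF}{d\lambda}<0$, $\frac{dE}{d\lambda}>0$ and $\frac{d\gamma}{d\lambda}<0$.*

3. *(Spectral estimates) There are $c,C>0$, depending only on $N,p_1,p_2$, such that*
$$
c\,\Lambda(\Omega,2\bar p)\le\lambda^*\le C\,\Lambda(\Omega,2\bar p).\tag{1.6}
$$
*One can take $C=48$ if $p_1p_2\ge1$. In particular, $\lambda^*>0$ if and only if $\bar p\le p_N$. If $p_1\ge1$, then moreover*
$$
\lambda^*\ge\frac1{K\sqrt{p_1p_2}}\ge\Big(\frac{\Lambda(\Omega,2p_1)\Lambda(\Omega,2p_2)}{p_1p_2}\Big)^{1/2}\ge\frac{\Lambda(\Omega,2p_2)}{p_2}.\tag{1.7}
$$

No assumption on $\sigma_{1,*}$ or $\alpha_{i,*}$ is made. The constant $K$ is finite under (1.1) when $p_1\ge1$, because concavity then gives $\frac1{2p_1}+\frac1{2p_2}>\frac{N-2}N$. For a single equation, the lower bound $\Lambda(\Omega,2p)/p$ goes back to [3] and is extended to general nonlinearities in [2]. We know of no earlier two-sided estimate, even in that case. Theorems 1.1(b) and 1.2 fail in general without (1.3); see Remark 5.3.

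The authors of [1] also ask whether $\sigma_{1,*}=0$, and whether the self-interaction energy $\frac12\sum_i\int|\nabla\psi_i|^2$ is monotone. We answer both questions on balls, where the scalar theory is known [4].

**Theorem 1.3.** *Let $\Omega$ be a ball.*

(a) *If $p_1\ge1$ and (1.1) holds, then $(\mathbf P)_\lambda$ has exactly one solution for every $\lambda\ge0$, and it has $\sigma_1>0$. In particular $\sigma_{1,*}>0$. Each $\alpha_i$ is strictly decreasing in $\lambda$, and $\psi_i(x)$ and $\int|\nabla\psi_i|^2$ are nondecreasing.*

(b) *Let $N\ge3$, $1<\theta<p_N$, $N/p_1=N-2+\varepsilon$ and $N/p_2=N-2-\theta\varepsilon$. For small $\varepsilon>0$, (1.2) holds, but $(\mathbf P)_\lambda$ has more than one solution for some $\lambda$.*

The value $\theta=1$ corresponds to the tangent to the boundary of (1.1) at $(p_N,p_N)$. So (1.1) is sharp to first order at that point.

It is suggested in [1] that one of the $\alpha_{i,*}$ vanishes whenever $\sigma_{1,*}>0$. This is false, even on convex domains.

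**Corollary 1.4.** *If $1<\bar p<p_N$ and $\Omega$ is a sufficiently thin ellipsoid, then $\sigma_{1,*}$, $\alpha_{1,*}$ and $\alpha_{2,*}$ are all positive.*

We use the following Liouville theorem.

**Theorem A.** *If $p_1p_2>1$ and (1.3) holds, then*
$$
-\Delta w_1=w_2^{p_2},\qquad-\Delta w_2=w_1^{p_1}\tag{1.8}
$$
*has no positive classical solution in $\mathbb R^N$.*

Theorem A is published for $\bar p\le p_N$ [13, 17] and for $N\le4$ [15, 18]. The general case is the Lane–Emden conjecture, proved in the recent preprint [14]. That preprint is needed only for Theorem 1.1(b) and parts 1 and 2 of Theorem 1.2, and only when $N\ge5$ and $\bar p>p_N$. Part 3 does not use Theorem A.

We leave open Theorem 1.3(a) for $p_1<1$, and the appearance of the free boundary when (1.3) fails. We do not extend the quantitative lower bound for $dE/d\lambda$ stated in [1].

Section 2 contains the a priori bounds, and Section 3 the lower bounds for $\lambda^*$. In Section 4 we construct solutions and complete the proof of Theorem 1.2. Section 5 treats the ball.

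## 2. Existence of the free boundary

A *weak solution* is one for which we only know that $\rho_i\in L^1$, $\psi_1=G[\rho_2]$ and $\psi_2=G[\rho_1]$. The first lemma is an alternate bootstrap of the kind used in [10].

**Lemma 2.1.** *Under (1.2), weak solutions are classical and satisfy the bounds of Theorem 1.1(a). Under (1.3), weak solutions with $\rho_2\in L^{r_2}$ are classical.*

*Proof.* Let $z_0=1$ in the first case and $z_0=1/r_2$ in the second. Choose $d\in(\delta_+z_0,2/N)$. By Young's inequality, $G$ maps $L^{1/z}$ to $L^{1/(z-d)_+}$ for $z\in[0,1]$. For $z\le z_0$ we have $p_1(z-d)_+\le p_1/\bar p\le1$.

Since $\rho_i\le(1+\lambda\psi_i)^{p_i}$, a bound for $\rho_2$ in $L^{1/z}$ therefore gives one in $L^{1/\Theta(z)}$, where
$$
\Theta(z)=p_2\big(p_1(z-d)_+-d\big)_+ .
$$
Now $p_2(p_1(z-d)-d)-z=p_2(p_1+1)(\delta z-d)\le-c<0$ on $[0,z_0]$. Hence $\Theta(z)\le(z-c)_+$, and finitely many steps bound $\rho_2$ in $L^\infty$. This bounds $\psi_1,\rho_1,\psi_2$, and also $\alpha_i\ge1-\lambda\|\psi_i\|_\infty$. The $W^{2,q}$ and Schauder estimates finish the proof. ∎

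When $p_1p_2>1$ we put
$$
a_1=\frac{2(p_2+1)}{p_1p_2-1},\qquad a_2=\frac{2(p_1+1)}{p_1p_2-1}.
$$
Then $a_1+2=p_2a_2=2/\delta$, $a_2+2=p_1a_1$, and $(p_i+1)a_i=a_1+a_2+2=2/\kappa$. System (1.8) is invariant under $w_i\mapsto t^{a_i}w_i(t\,\cdot)$.

**Lemma 2.2.** *Assume $p_1p_2>1$ and (1.3). A positive solution of (1.8) in $B_h(x)$ satisfies*
$$
w_i(x)\le Ch^{-a_i},\qquad h|\nabla w_i(x)|\le C\min_{\overline B_{h/4}(x)}w_i .
$$

*Proof.* We may work in $B_1(0)$. The first estimate follows by the doubling argument of [15]. Suppose that $M=\sum_iw_i^{1/a_i}$ has $M(0)\to\infty$ along a sequence of solutions. Let $y$ maximize $(\frac12-|y|)M(y)$. Then $M\le2M(y)$ within distance $\frac12(\frac12-|y|)$ of $y$. So the functions $M(y)^{-a_i}w_i(y+\cdot/M(y))$ subconverge to a nontrivial entire solution. It is positive by the strong maximum principle, contrary to Theorem A.

Thus $w_i\le C$ in $B_{3/4}$. Let $m_i=\min_{\overline B_{1/4}}w_i$ and $S_i(r)=\max_{\overline B_r}w_i$. The weak Harnack inequality gives $\int_{B_{3/4}}w_i\le Cm_i$. Green's representation gives $m_2^{p_2}\le Cm_1$ and $m_1^{p_1}\le Cm_2$. By the mean value inequality,
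$$
S_1(r)\le C\varepsilon^{-N}m_1+\varepsilon^2S_2(r+\varepsilon)^{p_2},
$$
and symmetrically. Combine the two inequalities and use $S_1^{p_1p_2}\le CS_1$. For $r+2\varepsilon\le3/4$ we obtain
$$
S_1(r)\le C\varepsilon^{-Np_2}m_1+C\varepsilon^2S_1(r+2\varepsilon).
$$
Iterate from $r=1/2$ with $\varepsilon=2^{-j}\varepsilon_0$, where $\varepsilon_0$ is a small constant. This gives $S_1(1/2)\le Cm_1$, and likewise $S_2(1/2)\le Cm_2$. Hence $|\Delta w_i|\le Cm_i$ in $B_{1/2}$, and the gradient bound follows. ∎

For bounded solutions and $p_1>1$, the next lemma is known without any subcriticality assumption; see [11] and its references. We give a direct proof that allows $p_1\le1$.

**Lemma 2.3.** *Assume $p_1p_2>1$ and (1.3). Then (1.8) has no positive solution in $\{x_N>0\}$ that is $C^1$ up to the boundary and vanishes there.*

*Proof.* Let $x=(x',h)$. Hopf's barrier in $B_h(x)\setminus B_{h/4}(x)$ gives
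$$
\partial_Nw_i(x',0)\ge ch^{-1}\min_{\overline B_{h/4}(x)}w_i>0.
$$
Put $g(x')=(\partial_Nw_1\,\partial_Nw_2)(x',0)>0$ and $q=2/\kappa>N$. By Lemma 2.2, $|\nabla w_1||\nabla w_2|\le C\min\{g(x'),h^{-q}\}$. Therefore
$$
\int_0^\infty|\nabla w_1||\nabla w_2|\,dh\le Cg^{1-1/q}.
$$
We use the Rellich identity
$$
\partial_N\Big(\partial_Nw_1\partial_Nw_2-\nabla'w_1\cdot\nabla'w_2+\sum_i\frac{w_i^{p_i+1}}{p_i+1}\Big)+\operatorname{div}'\big(\partial_Nw_1\nabla'w_2+\partial_Nw_2\nabla'w_1\big)=0 .
$$
The first bracket equals $g$ at $h=0$ and tends to $0$ uniformly as $h\to\infty$. Testing with $\chi(x')^q$, where $\chi$ is a cutoff, gives $\int g\chi^q\le C\int(g\chi^q)^{1-1/q}|\nabla\chi|$. Thus $\int g\chi^q\le C\int|\nabla\chi|^q$. For a cutoff at scale $R$, the right side is $O(R^{N-1-q})$. Letting $R\to\infty$ gives $g=0$, a contradiction. ∎

*Proof of Theorem 1.1(b).* We may assume $\lambda>0$.

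Suppose first that $p_1p_2\le1$. Let $m_i>0$ be the minimum of $v_i$ on a fixed closed ball in $\Omega$. Then $m_1\ge c\lambda m_2^{p_2}$ and $m_2\ge c\lambda m_1^{p_1}$, while $m_1\le C$ by the mass constraint. Hence $\lambda^{1+p_2}\le Cm_1^{1-p_1p_2}\le C$, and Lemma 2.1 applies.

Let $p_1p_2>1$. Then $w_i=\lambda^{a_i/2}v_i$ solves (1.8). Its boundary value is $\min w_i$, which is bounded by Lemma 2.2. Put $M=\max_i\|w_i\|_\infty^{1/a_i}$.

If $M\to\infty$ along a sequence, rescale by $M$ at a point where this maximum is attained. The rescaled boundary values tend to zero. So we obtain a positive solution of (1.8) in $\mathbb R^N$, or in a half-space with zero boundary values. This contradicts Theorem A or Lemma 2.3. Thus $M\le C$. Since $\|v_i\|_\infty\ge1$, also $\lambda\le M^2\le C$.

It remains to bound $v_i$ as $\lambda\to0$. In that case $\int w_i^{p_i}\to0$ while $\nabla w_i$ stays bounded, so $M\to0$. For the index attaining $M$, the maximum principle gives $M^{a_i}\le\lambda^{a_i/2}+CM^{a_i+2}$. Hence $M\le C\sqrt\lambda$, that is, $v_i\le C$. Elliptic estimates complete the proof. ∎

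## 3. Spectral and bifurcation analysis

From now on $u=G[1]$ and $\Lambda=\Lambda(\Omega,2\bar p)$. In Sections 3 and 4, constants depend only on $N,p_1,p_2$ unless otherwise indicated. Put
$$
Q(f)=\sum_i\int\frac{f_i^2}{p_iV_i}-2\lambda\int f_1G[f_2].
$$
Then $\sigma_1>0$ means that $Q$ is positive definite on pairs of mean zero. Part (i) of the next lemma is the continuation principle of [1, 3].

**Lemma 3.1.**

(i) *Near a positive solution with $\sigma_1>0$, the solutions form an analytic graph over $\lambda$.*

(ii) *If $\lambda\|\psi_i\|_\infty\le\frac12$ for $i=1,2$, then $\alpha_i\ge\frac12$ and $\lambda+\sigma_1\ge c/\|u\|_\infty$.*

(iii) *Every positive solution satisfies, for some $\theta<1$ depending on the solution,*
$$
\lambda\int f_1G[f_2]\le\theta\Big(\int\frac{f_1^2}{V_1}\Big)^{1/2}\Big(\int\frac{f_2^2}{V_2}\Big)^{1/2}.\tag{3.1}
$$
*In particular $\sigma_1>0$ if $p_1p_2\le1$.*

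*Proof.* (i) Consider the map
$$
(\lambda,\alpha,\psi)\mapsto\Big(\int\rho_1-1,\ \int\rho_2-1,\ \psi_1-G[\rho_2],\ \psi_2-G[\rho_1]\Big).
$$
It is analytic near the solution in $\mathbb R^3\times C(\overline\Omega)^2$, and its differential in $(\alpha,\psi)$ is the identity plus a compact operator. For $(s,\eta)$ in the kernel, the functions $f_i=p_iV_i(s_i+\lambda\eta_i)$ have mean zero, with $\eta_1=G[f_2]$ and $\eta_2=G[f_1]$. Hence $Q(f)=0$, so $f=0$ and $(s,\eta)=0$. The implicit function theorem applies.

(ii) We have $\frac12\le\alpha_i\le v_i\le\frac32$ and $\|G\|_{L^2\to L^2}\le\|u\|_\infty$.

(iii) Apply the Cauchy–Schwarz inequality to $f_1(x)/\rho_1(x)$ and $f_2(y)/\rho_2(y)$, with the measure $\lambda G(x,y)\rho_1(x)\rho_2(y)\,dx\,dy$. Then use $\lambda\psi_i\le\theta v_i$. ∎

Next we estimate $G$ in terms of $\Lambda$ alone. The relation between $\Lambda(\Omega,t)$ for $t<2$ and the integrability of $u$ is due to Brasco and Ruffini [7].

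**Lemma 3.2.** *Let $\Lambda>0$, and let $f\ge0$ be bounded. With $C$ depending also on $z$,*
$$
\|G[f]\|_{1/(z-\delta)_+}\le C\Lambda^{-1}\|f\|_{1/z}
$$
*in each of these cases: (i) $z\in[0,1)$ and $z>\delta$; (ii) $0\le z<\delta$; (iii) $z=1$ and $\bar p\le1$.*

*Proof.* Let $\psi=G[f]$.

(i) Put $k=\frac{1-\delta}{z-\delta}>1$, so that $k\bar p=\frac1{z-\delta}=\frac{k-1}{1-z}$. Test with $(\psi+\varepsilon)^{k-1}-\varepsilon^{k-1}$ and let $\varepsilon\to0$. This gives
$$
\tfrac{4(k-1)}{k^2}\Lambda\|\psi\|_{k\bar p}^k\le\int f\psi^{k-1}\le\|f\|_{1/z}\|\psi\|_{k\bar p}^{k-1}.
$$

(ii) Testing with $(\psi-k)_+$ gives, for $h>k\ge0$,
$$
(h-k)\,|\{\psi>h\}|^{\frac1{2\bar p}}\le\Lambda^{-1}\|f\|_{1/z}\,|\{\psi>k\}|^{\frac1{2\bar p}+\delta-z}.
$$
Stampacchia's iteration lemma [19, Lemme 4.1] yields the claim.

(iii) If $\bar p=1$, use $\int\psi=\int uf$ and the bound $\|u\|_\infty\le C_N/\Lambda(\Omega,2)$ of [6].

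Let $\bar p<1$ and $\ell=-1/\delta$. By (i) with $z=0$, we have $\|u\|_\ell\le C/\Lambda$. Extend $u$ by zero and define
$$
d(x)=\max_y\big(2\sqrt{Nu(y)}-\tfrac12|x-y|\big),\qquad x\in\overline\Omega.
$$
This function is $\frac12$-Lipschitz, satisfies $d^2\ge4Nu$, and is positive by Hopf's lemma.

Let $U=G[d^{-2}]$ attain its maximum at $x_0$, and put $d_0=d(x_0)$. In $\Omega\cap B_{d_0}(x_0)$ we have $d\ge d_0/2$, so by comparison
$$
d_0^2\,U\le U(x_0)\big(|x-x_0|^2+2Nu\big)+4u .
$$
At $x_0$ this gives $U(x_0)\le\frac12U(x_0)+\frac1N$, so $U\le1$. By Hölder's inequality,
$$
\|\psi\|_{\bar p}\le\|d^2\|_\ell\int d^{-2}\psi=\|d^2\|_\ell\int Uf\le\|d^2\|_\ell\|f\|_1 .
$$

It remains to show that $\|d^2\|_\ell\le C\|u\|_\ell$. Let $y$ attain the maximum defining $d(x)$, and put $s=\sqrt{u(y)}$. Then $d(x)+|x-y|\le Cs$. The function $u+|\cdot-y|^2/2N$ is nonnegative and subharmonic in $\mathbb R^N$. Such functions satisfy the mean value inequality, up to a constant, with any positive power. We apply it with the power $\ell/2$ on $B_{\eta s}(y)$, with $\eta$ a small constant, and absorb the quadratic term. This gives
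$$
s^\ell\le Cs^{-N}\int_{B_{\eta s}(y)}u^{\ell/2}.
$$
Hence $d^\ell\le C\mathcal M(u^{\ell/2})$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Its boundedness on $L^2$ finishes the proof. ∎

**Proposition 3.3.** *We have $\lambda^*\ge c\Lambda$.*

*Proof.* Assume $\Lambda>0$. Take any solution for which $t=\lambda/\Lambda$ is small.

Let $\bar p\le1$. By Lemma 3.2(iii), $\lambda\|\psi_1\|_{\bar p}\le Ct$, so $\|\rho_1\|_{\bar p/p_1}\le C$. Since $p_1/\bar p-\delta=1/p_2$, Lemma 3.2 then gives $\lambda\|\psi_2\|_{p_2}\le Ct$. Thus $\lambda\|\psi_i\|_{p_i}<1$, and the mass constraints force $\alpha_i>0$. By Lemma 3.1(iii), $\sigma_1>0$.

Let $\bar p>1$. Put $z=1-\frac{1-\delta/2}{p_1p_2}$ and $z_1=p_1(z-\delta)$. Then $z_1-\delta=\frac\delta{2p_2}$, and $z,z_1\in(\delta,1)$. Let $L=\lambda\|\psi_2\|_{2p_2/\delta}$. Interpolating with $\|\rho_2\|_1=1$, we get
$$
\|\rho_2\|_{1/z}\le\|\rho_2\|_{2/\delta}^{1/(p_1p_2)}\le(1+L)^{1/p_1}.
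$$
Two applications of Lemma 3.2(i) give
$$
L\le Ct\|\rho_1\|_{1/z_1}\le Ct\big(1+Ct(1+L)^{1/p_1}\big)^{p_1}\le Ct(1+Ct)^{p_1}(1+L).
$$
So $L\le1$ and $\|\rho_2\|_{2/\delta}\le C$. Lemma 3.2(ii) now gives $\lambda\|\psi_1\|_\infty\le Ct$, and then $\lambda\|\psi_2\|_\infty+\lambda\|u\|_\infty\le Ct$. We conclude by Lemma 3.1(ii). ∎

**Proposition 3.4.** *If $p_1\ge1$, then (1.7) holds.*

*Proof.* The second inequality in (1.7) is the Cauchy–Schwarz inequality for $G$ combined with the definition of $\Lambda(\Omega,\cdot)$. The third follows from Hölder's inequality.

For the first, take any solution with $\lambda K<(p_1p_2)^{-1/2}$, and put $s_i=(2p_i)'$. Since $\|V_i\|_{p_i'}\le1$, Hölder's inequality gives
$$
\|f\|_{s_i}^2\le\int f^2/V_i.\tag{3.2}
$$
Hence $\lambda+\sigma_1\ge1/(K\sqrt{p_1p_2})$, and $\sigma_1>0$. It remains to prove that the solution is positive.

Suppose that $\alpha_j=\min_i\alpha_i\le0$. Put $\alpha=\max_i\alpha_i$ and $\varepsilon=p_1p_2-1$. By (1.4), $1\le X_j\le\lambda E$. Applying (3.2) to $\rho_i$ gives $E^2\le K^2X_1X_2\le K^2\lambda E(\lambda E+\alpha)$. Therefore
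$$
0\le\varepsilon\le\varepsilon\lambda E<\alpha\le1.\tag{3.3}
$$

Let $W$ be the difference quotient of $t_+^{p_1}$ between $v_1$ and $v_2$, defined as the right derivative where $v_1=v_2$. Then $\|W\|_{p_1'}\le p_1$. By convexity, $W\ge\alpha^{p_1}/|\alpha_1-\alpha_2|$. Moreover
$$
(-\Delta+\lambda W)(v_1-v_2)=\lambda\big((v_2)_+^{p_2}-(v_2)_+^{p_1}\big).
$$
Let $h\in(0,1]$ solve $(-\Delta+\lambda W)h=0$, with $h=1$ on $\partial\Omega$. Since $v_1-v_2$ has zero flux, Green's formula gives
$$
(\alpha_1-\alpha_2)\int Wh=\int h\big((v_2)_+^{p_2}-(v_2)_+^{p_1}\big).\tag{3.4}
$$
The operator $T=\lambda W^{1/2}GW^{1/2}$ satisfies $0\le T\le\lambda Kp_1\le1$ on $L^2$, because $s_2\le s_1$. Also $W^{1/2}h=(I+T)^{-1}W^{1/2}$. Thus $\int Wh\ge\frac12\int W$, and the left side of (3.4) has modulus at least $\frac12\alpha^{p_1}$.

For $t\ge0$ we have
$$
-\frac{p_2-p_1}e\le t^{p_2}-t^{p_1}\le\frac{p_2-p_1}e\,t^{p_2+1}.
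$$
If $j=1$, use the lower bound in (3.4) together with $\lambda E\ge1$. If $j=2$, use the upper bound together with $X_2\le\lambda E$. Since $p_2-p_1\le\varepsilon$, in both cases (3.3) gives
$$
\alpha^{p_1}\le\tfrac2e\,\varepsilon\lambda E<\tfrac2e\,\alpha .
$$
But $p_1-1\le\varepsilon/2\le\alpha/2$. Hence $\alpha^{p_1-1}\ge\alpha^{\alpha/2}\ge e^{-1/(2e)}>2/e$, a contradiction. ∎

## 4. Existence, uniqueness and monotonicity

**Lemma 4.1.** *Under (1.2), $J_\lambda$ is coercive and has a minimizer, which is a solution. Under (1.3), if $\kappa\ge0$ and $\inf J_\lambda<0$, then $(\mathbf P)_\mu$ has a solution with $\gamma<0$ for some $\mu\le\lambda$.*

*Proof.* Since $\kappa<2/N$, the operator $G:L^{r_2}\to L^{p_1+1}$ is compact. So $E$ is weakly sequentially continuous.

Take $d\in(\kappa_+,2/N)$, with $d>\delta$ if (1.2) holds. Put $z=\min\{1,\frac1{p_1+1}+d\}$. Young's inequality and interpolation give
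$$
E\le C_\Omega\|\rho_1\|_{r_1}\|\rho_2\|_{1/z}\le C_\Omega S^\beta,\qquad\beta=\frac1{r_1}+p_2\Big(\frac1{r_1}-d\Big)_+ .
$$
The expression for $\beta$ equals $1+\kappa$ at $d=\kappa$ and equals $1$ at $d=\delta$. Hence $\beta<1+\kappa$, and $\beta<1$ under (1.2).

We minimize $J_\lambda+\varepsilon S^{1+\kappa}$. For the first assertion take $\varepsilon=0$. For the second take $\varepsilon>0$ so small that the infimum remains negative. A minimizer exists by the direct method. Put $\mu=\lambda/(1+\varepsilon(1+\kappa)S^\kappa)$. Variation along segments gives
$$
\int(\rho_i^{1/p_i}-\mu\psi_i)(\tilde\rho_i-\rho_i)\ge0
$$
for every admissible $\tilde\rho_i$. So $\rho_i^{1/p_i}-\mu\psi_i$ equals a constant $\alpha_i$ where $\rho_i>0$, and is at least $\alpha_i$ elsewhere. This is a weak solution of $(\mathbf P)_\mu$, and it is classical by Lemma 2.1.

In the second case $\lambda E>S(1+\varepsilon S^\kappa)$, which implies $(1+\kappa)\mu E>S$. By (1.4), $\gamma<0$. ∎

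Lemmas 2.1 and 4.1 prove Theorem 1.1(a), except for its last sentence, which is proved in Section 5.

**Proposition 4.2.** *Under (1.3) we have $\lambda^*\le C\Lambda$, with $C=48$ if $\bar p\ge1$.*

*Proof.* Let $\bar p\ge1$, and put
$$
T=\sup_{A\subset\Omega,\ |A|>0}|A|^{-1-\delta}\int_AG[\mathbf 1_A]\in(0,\infty].
$$
We first bound $T$ from below by Maz'ya's truncation argument [12]. For $w\in C_c^\infty(\Omega)$ and $k\in\mathbb Z$, let $w_k=\min\{(|w|-2^k)_+,2^k\}$ and $A_k=\{|w|\ge2^{k+1}\}$. Then
$$
2^k|A_k|\le\int_{A_k}w_k\le\|\nabla w_k\|_2\big(T|A_k|^{1+\delta}\big)^{1/2}.
$$
Therefore $\|w\|_{2\bar p}^2\le16\sum_k4^k|A_k|^{1/\bar p}\le16T\|\nabla w\|_2^2$. This shows that $1/T\le16\Lambda$.

If $\lambda>48\Lambda$, choose $A$ with $\lambda\int_AG[\mathbf 1_A]>3|A|^{1+\delta}$, and put $t=|A|^{-r_2}\ge1$. Let $\rho_2=t^{1/r_2}\mathbf 1_A$. Let $\rho_1$ equal $t^{1/r_1}$ on $A$ and a constant in $[0,1]$ elsewhere, chosen to give unit mass. This is possible because $r_2\le r_1$. Then $S\le3t|A|$, while
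$$
\lambda E\ge\lambda t^{1+\kappa}\int_AG[\mathbf 1_A]=\lambda t|A|^{-\delta}\int_AG[\mathbf 1_A]>3t|A|.
$$
Thus $\inf J_\lambda<0$, and Lemma 4.1 gives $\lambda^*\le\lambda$.

Now let $\bar p<1$. Put $\ell=-1/\delta$, $e_1=\frac{p_2+1}{1-p_1p_2}$ and $e_2=\frac{p_1+1}{1-p_1p_2}$. Then $e_1-1=p_2e_2=\ell$ and $e_2-1=p_1e_1$. For a positive solution with $\lambda>0$, let $\theta_i=\inf v_i/(\lambda u)^{e_i}>0$.

Since $G[u^{e_i-1}]\ge u^{e_i}/e_i$, we have $\theta_1\ge\theta_2^{p_2}/e_1$ and $\theta_2\ge\theta_1^{p_1}/e_2$. As $p_1p_2<1$, this gives $\theta_2\ge c$. The constraint $\int v_2^{p_2}=1$ then yields $\lambda\|u\|_\ell\le C$.

On the other hand, Hölder's inequality and Picone's inequality give
$$
\|w\|_{2\bar p}^2\le\|u\|_\ell\int w^2/u\le\|u\|_\ell\|\nabla w\|_2^2 .
$$
So every positive solution has $\lambda\le C\Lambda$. Solutions exist for every $\lambda$, and therefore $\lambda^*\le C\Lambda$. ∎

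*Proof of Theorem 1.2.* Part 3 follows from Propositions 3.3, 3.4 and 4.2, since $\Lambda>0$ exactly when $\bar p\le p_N$.

Theorem 1.1(b) and Lemma 3.1(ii) give $\lambda_+^*>0$. Project the set of non negative solutions with $\lambda<\lambda_+^*$ onto $[0,\lambda_+^*)$. This projection is proper by Theorem 1.1(b), and it is a local homeomorphism by Lemma 3.1(i). It is therefore a covering. It has one sheet, because $(\mathbf P)_0$ has one solution. Theorem 1.1(b) now also gives $\lambda^*_+<\infty$. This proves part 1.

Denote $d/d\lambda$ by a dot. The functions $f_i=\dot\rho_i=p_iV_i(\dot\alpha_i+\psi_i+\lambda\dot\psi_i)$ have mean zero. They cannot both vanish, since $\psi_i$ is not constant. Multiplying by $f_i/(p_iV_i)$ and integrating gives
$$
\dot E=\sum_i\int f_i\psi_i=Q(f)>0 .
$$
Also $\dot F=\sum_i\int v_if_i-\lambda\dot E-E=-E<0$. By (1.4),
$$
\dot\gamma=-(1+\kappa)E-\kappa\lambda\dot E .
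$$
This is negative if $\kappa\ge0$ or $\lambda=0$.

Let $\kappa<0<\lambda$, and put $x_i^2=\int f_i^2/V_i$. We have $\lambda\int V_i\psi_i^2<E$. Hence, by (3.1),
$$
\dot E=2\dot E-Q(f)<2(x_1+x_2)\sqrt{\frac E\lambda}-\frac{x_1^2}{p_1}-\frac{x_2^2}{p_2}+2x_1x_2\le\frac{p_1+p_2+2p_1p_2}{1-p_1p_2}\,\frac E\lambda .
$$
The last step maximizes over $x_1,x_2$. The final coefficient equals $(1+\kappa)/|\kappa|$, so again $\dot\gamma<0$. ∎

*Proof of Corollary 1.4.* Let $\varepsilon$ be the smallest semiaxis. Then $\|u\|_\infty\le\varepsilon^2$ and $\Lambda\le\Lambda(B_\varepsilon,2\bar p)=C\varepsilon^{N\delta-2}$. By (1.6), $\lambda^*\|u\|_\infty\to0$ as $\varepsilon\to0$.

Along the branch, $L=\max_i\lambda\|\psi_i\|_\infty$ is continuous, vanishes at $\lambda=0$, and satisfies $L\le\lambda\|u\|_\infty(1+L)^{p_2}$. For small $\varepsilon$ it therefore stays below $\frac12$ on $[0,\lambda^*)$. Lemma 3.1(ii) gives $\alpha_i\ge\frac12$ and $\sigma_1\ge c\varepsilon^{-2}$ there. ∎

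## 5. The ball

Let $\Omega=B_R(0)$, and put $n=N-2$ and $M_i(r)=\int_{B_r}\rho_i$.

**Lemma 5.1.** *Every solution is radial and radially decreasing. If $p_1=p_2$, then $v_1=v_2$.*

*Proof.* We use moving planes [9]. For $0<t<R$, let $\omega_i(x)=\psi_i(2t-x_1,x_2,\dots,x_N)-\psi_i(x)$ on $\Omega\cap\{x_1>t\}$. Since $\partial_\nu\psi_i<0$ on $\partial\Omega$, both functions are nonnegative for $t$ near $R$.

Whenever both are nonnegative, they are superharmonic, because the nonlinearities are nondecreasing. They are then positive on $\overline\Omega\cap\{x_1>t\}$, and $\partial_1\psi_i<0$ on $\overline\Omega\cap\{x_1=t\}$ by Hopf's lemma. So nonnegativity persists for slightly smaller $t$, and hence down to $t=0$. This proves radial symmetry and monotonicity.

If $p_1=p_2$, then $0\le\int(\rho_1-\rho_2)(v_1-v_2)=-\lambda\int|\nabla(\psi_1-\psi_2)|^2$. Thus $\rho_1=\rho_2$, and $v_1=v_2$. ∎

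*End of the proof of Theorem 1.1(a).* If $\bar p\ge p_N$, then $a_2\le a_1\le n$. Let $\lambda>0$, and let $B_h=\{v_j>0\}$ be the smaller of the two positivity sets. Let $i\ne j$. The functions $w_k=\lambda^{a_k/2}v_k$ are positive solutions of (1.8) in $B_h$. Green's representation gives
$$
w_i(h/2)\ge ch^{-n}\int_{B_{h/2}}w_j^{p_j}\ge ch^2w_j(h/2)^{p_j},
$$
and the same with $i,j$ exchanged. Hence $w_i(h/2)\le Ch^{-a_i}$. Since $M_j(h/2)\ge2^{-N}$, we get $\lambda^{a_jp_j/2}\le Ch^{n-a_i}\le C$. ∎

For a function $\phi$ and $\lambda>0$, write $\mathcal F(\phi)=\lambda^{-1}\int_{\partial\Omega}\partial_\nu\phi$. Thus $\mathcal F(v_i)=-1$.

**Lemma 5.2.** *Assume $p_1\ge1$ and (1.1), and fix a solution with $\lambda>0$. Suppose that*
$$
-\Delta\phi_1=\lambda p_2V_2\phi_2,\qquad-\Delta\phi_2=\lambda p_1V_1\phi_1,\tag{5.1}
$$
*that each $\phi_i$ is constant on $\partial\Omega$, and that $\mathcal F(\phi_i)=0$. Then $\phi=0$.*

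*Proof.* STEP 1. We show that $\phi$ is radial. Let $G^+$ be the Green operator of the half ball $\Omega\cap\{x_1>0\}$. There the functions $\zeta_i=-\partial_1v_i$ are positive, solve (5.1), and have nontrivial nonnegative boundary values. So $\lambda G^+[p_jV_j\zeta_j]<\zeta_i$ for $i\ne j$.

The part $\omega$ of $\phi$ that is odd in $x_1$ satisfies $|\omega_i|\le\lambda G^+[p_jV_j|\omega_j|]$. Multiply by $p_iV_i\zeta_i$, integrate and sum over $i$. By the symmetry of $G^+$ we get $V_i\omega_i=0$, so $\omega=0$. The same holds in every direction.

STEP 2. The regular radial solutions of (5.1) form a two-dimensional space. One of them is $Z_i=rv_i'+a_iv_i$, for which
$$
\mathcal F(Z_1)=-A,\quad\mathcal F(Z_2)=B,\qquad A=a_1-n+N\rho_2(R),\quad B=n-a_2-N\rho_1(R).
$$
If $p_1=p_2=1$, take $Z=v$, $A=1$ and $B=-1$ instead. Condition (1.1) says that $a_1+a_2>2n$, so $A>\max\{B,0\}$.

A second solution is $Y=(h_1,-h_2)$ with $h_i(0)=1$. Since $\Delta h_1=\lambda p_2V_2h_2$ and $\Delta h_2=\lambda p_1V_1h_1$, both $h_i$ are positive and nondecreasing. Put
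$$
b_1=\mathcal F(h_1)=p_2\int V_2h_2>0,\qquad b_2=\mathcal F(h_2)>0.
$$
If $\phi\ne0$, we can normalize it as $\phi=Z+sY$, where $sb_1=A$ and $sb_2=B$. Therefore
$$
s>0,\qquad0<B<A,\qquad b_2<b_1,\qquad a_2<n<a_1,\qquad p_1<p_2 .
$$

STEP 3. Put $k_i=\int\rho_i\phi_i$, $I_i=\int\rho_ih_i$ and $\Sigma=(p_1+1)I_1+(p_2+1)I_2$. Green's formula, applied to $\phi$ and $v$, to $\phi$ and $Z$, and to $Y$ and $v$, gives
$$
\phi_1(R)=k_1-p_2k_2,\qquad\phi_2(R)=k_2-p_1k_1,\qquad A\phi_2(R)=B\phi_1(R),
$$
$$
h_2(R)=H-\alpha_1b_2,\qquad\text{where }H=I_2+p_1I_1.\tag{5.2}
$$
Integration by parts also gives
$$
(p_i+1)\int\rho_iZ_i=(a_1+a_2-n)X_i+N(\alpha_i)_+^{p_i+1}>0 .
$$
Hence $k_1>0$, and $\phi_1(R)+p_2\phi_2(R)=(1-p_1p_2)k_1<0$. Since $0<B<A$, it follows that $\phi_1(R)<\phi_2(R)<0$. This means that $(p_1+1)k_1<(p_2+1)k_2$. By (1.4),
$$
s\Sigma<(a_1+a_2-n)(\alpha_2-\alpha_1)+N\rho_2(R).\tag{5.3}
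$$
We shall prove the opposite inequality.

STEP 4. Put
$$
\tau=p_1/p_2,\qquad\beta=\tau^{\tau/(1-\tau)},\qquad g=\max_{t\ge0}(t^\tau-t)=(1-\tau)\beta,\qquad\eta=g^{p_2}.
$$
Where $v_2-v_1>g$ we have $\rho_2\ge\rho_1$, strictly if $v_1>0$. The function $v_2-v_1$ has zero normal derivative and satisfies $\Delta(v_2-v_1)=\lambda(\rho_2-\rho_1)$. Testing with $(v_2-v_1-g)_+$ shows that this test function is constant. A positive constant would give $\rho_1=\rho_2$, which is impossible at the origin. Therefore
$$
\alpha_2-\alpha_1\le g.\tag{5.4}
$$

We claim that $h_2\le H+b_2(g-v_2)_+$. If $\alpha_1\ge0$, this follows from (5.2). Otherwise let $R_1<R$ be the zero of $v_1$. On $[R_1,R]$ the functions $h_2$ and $v_2$ are harmonic, and
$$
h_2+b_2v_2=H+b_2(\alpha_2-\alpha_1).
$$
By (5.4), the claim holds there. On the same interval $M_2\le1=M_1$, so $v_2-v_1$ is nonincreasing. Thus $v_2(R_1)\ge\alpha_2-\alpha_1$, and $h_2\le h_2(R_1)\le H$ on $[0,R_1]$. This proves the claim.

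By convexity, $p_2V_2-(p_2-1)\rho_2\le1$ and $p_2V_2(g-v_2)_+\le\eta$. Consequently $b_1\le(p_2-1)I_2+H+\eta b_2$. Since $b_2<b_1$ and $r_2p_1\le p_1+1$, we obtain
$$
\Sigma\ge r_2(p_1I_1+p_2I_2)\ge r_2(1-\eta)b_1.\tag{5.5}
$$

STEP 5. We check that
$$
r_2(1-\eta)\ge\max\Big\{1,\ \frac{a_1+a_2}{a_1-a_2}\,g\Big\}.\tag{5.6}
$$
We have $g^{1/\tau}=(1-\tau)^{1/\tau}\tau\beta\le\tau\beta/e$. As $p_1\ge1$, this gives $\eta\le\tau\beta e^{-p_1}\le\frac1{p_2+1}$, which is the first bound.

The second bound is equivalent to
$$
\frac1\beta\ge1+\frac{p_1+1}{p_2+1}+\frac\eta\beta.
$$
Put $x=\frac{2\tau}{1+\tau}$. Then $\frac{p_1+1}{p_2+1}\le x$, and $\eta/\beta\le\tau/e\le x(1+x)/5$. The series for $\log\frac{1+y}{1-y}$ at $y=1-x$ gives $\log(1/\beta)\ge x+x(1-x)^2/3$. Hence
$$
\frac1\beta\ge1+x+\frac{x(1-x)^2}3+\frac{x^2}2\ge1+x+\frac{x(1+x)}5,
$$
because $10x^2-11x+4>0$. This proves (5.6).

Finally, $s=A/b_1$ and $2(a_1-n)>a_1-a_2$. So (5.5) and (5.6) give
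$$
s\Sigma\ge(a_1-n)\frac{a_1+a_2}{a_1-a_2}\,g+N\rho_2(R)\ge(a_1+a_2-n)g+N\rho_2(R).
$$
This contradicts (5.3) and (5.4). ∎

*Proof of Theorem 1.3(a).* Parametrize the radial solutions of the differential equations by $(\lambda,v_1(0),v_2(0))\in(0,\infty)^3$. The zeros of $v_i$ are simple, so the dependence on the parameters is $C^1$, even if $p_1=1$. By Lemma 5.2, the two mass constraints have nonzero Jacobian in $(v_1(0),v_2(0))$ at every solution.

Together with Theorem 1.1(a) and $v_i(0)\ge1$, this shows that the solutions form a finite covering of the half-line $\lambda>0$. It has one sheet by Theorem 1.2.

Along this curve $\sigma_1$ is continuous, and it is positive for small $\lambda$. If it vanished, a maximizer in (1.5) would give a nonzero $\phi$ as in Lemma 5.2, with $f_i=p_iV_i\phi_i$. So $\sigma_1>0$ throughout.

For the monotonicity, write $\rho\preceq\tilde\rho$ if $\int_{B_r}\rho\le\int_{B_r}\tilde\rho$ for all $r$. For a radial probability density $\rho$, let $T_i(\mu,\rho)=(\alpha+\mu G[\rho])_+^{p_i}$, with $\alpha$ chosen to give unit mass. This is the minimizer of $J_\mu$ in the $i$-th variable when the other equals $\rho$.

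If $\mu\le\tilde\mu$ and $\rho\preceq\tilde\rho$, then $\tilde\mu G[\tilde\rho]-\mu G[\rho]$ is radially nonincreasing. So $T_i(\tilde\mu,\tilde\rho)-T_i(\mu,\rho)$ is nonnegative on a ball and nonpositive outside it. Hence $T_i(\mu,\rho)\preceq T_i(\tilde\mu,\tilde\rho)$.

Let $\lambda<\tilde\lambda$. Starting from the solution at $\lambda$, iterate
$$
\rho_1^{k+1}=T_1(\tilde\lambda,\rho_2^k),\qquad\rho_2^{k+1}=T_2(\tilde\lambda,\rho_1^{k+1}).
$$
These sequences increase for $\preceq$, and $J_{\tilde\lambda}$ does not increase along them. By coercivity they converge weakly. The limit minimizes $J_{\tilde\lambda}$ in each variable separately, so it is the solution at $\tilde\lambda$, as in Lemma 4.1.

Thus $M_j(r)$ is nondecreasing in $\lambda$, and so is $-\psi_i'(r)=M_j(r)/|\partial B_r|$ for $i\ne j$. It follows that $\psi_i$ and $\int|\nabla\psi_i|^2$ are nondecreasing. Then $\lambda\psi_i$ is strictly increasing in $\Omega$, and the mass constraint forces $\alpha_i$ to decrease strictly. ∎

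*Proof of Theorem 1.3(b).* Condition (1.2) reads $\theta(n+\varepsilon)<N$, so it holds for small $\varepsilon$. Suppose that uniqueness holds for all $\lambda$, along a sequence $\varepsilon\to0$. By Theorem 1.1(a), the solutions then minimize $J_\lambda$ and depend continuously on $\lambda$.

Fix $L>1$ larger than $\max_iv_i(0)$ for every non negative solution with exponents $(p_N,p_N)$. This is possible by Theorem 1.1(b). If $\max_iv_i(0)\le L$, the ball $B_h=\{v_1>0\}$ has volume at least $L^{-p_1}$. Since $M_2(r)\ge|B_r|$, we also have $L\ge\lambda h^2/2N$. So $\lambda\le C(L)$.

By continuity we can therefore choose $\lambda\le C(L)$ with $\max_iv_i(0)=L$. These solutions subconverge to a solution with exponents $(p_N,p_N)$. By Lemma 5.1 and the choice of $L$, the limit has $v_1=v_2$ and $\alpha_1=\alpha_2<0$. For small $\varepsilon$, both densities thus have compact support in $\Omega$, and $X_1/X_2\to1$.

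The dilations $t^N\rho_i(t\,\cdot)$ are admissible for $t$ near $1$. By Newton's theorem their free energy is
$$
j(t)=\sum_it^{N/p_i}\frac{X_i}{r_i}-c_1t^n+c_2,
$$
with $c_1,c_2$ independent of $t$. Using $j'(1)=0$, we find
$$
j''(1)=N\varepsilon\Big(\frac{X_1}{p_1+1}-\frac{\theta X_2}{p_2+1}\Big)<0
$$
for small $\varepsilon$. This contradicts minimality. ∎

**Remark 5.3.** Let $p_1=p_2=p\ge\frac{N+2}{N-2}$ and $a=\frac2{p-1}$. Let $U$ be the positive radial entire solution of $-\Delta U=U^p$ with $U(0)=1$. By Lemma 5.1, the solutions on the ball with $\lambda>0$ are
$$
v_i=\frac{U(t\,\cdot)}{\|U(t\,\cdot)\|_p},\qquad\lambda^{p/(p-1)}=t^{a+2-N}\int_{B_{tR}}U^p,\qquad t>0.
$$
If $p=\frac{N+2}{N-2}$, then $\lambda\to0$ both as $t\to0$ and as $t\to\infty$. So compactness and uniqueness of positive solutions fail for small $\lambda$. For larger $p$ one has $U\sim c|x|^{-a}$ at infinity [16], so $\lambda$ is small only when $t$ is small. Then $\lambda^*>0=\Lambda$ by Lemma 3.1(ii), and (1.6) fails.
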